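\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{upperthm}{Theorem \ref{thm:upper}}
\newtheorem*{lowerthm}{Theorem \ref{thm:lower}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\bZ}{\mathbf{Z}}

\title{\textbf{Nonrepetitive colourings of graph contractions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

A \emph{square} is a non-empty word whose two halves are equal. The \emph{nonrepetitive chromatic number} $\pi(G)$ is the least number of colours that can be assigned to the vertices of a graph $G$ so that no path spells a square. Dujmovi\'c, Joret, Kozik and Wood asked whether there is a function $f$ such that $\pi(G/M)\leq f(\pi(G))$ whenever $G/M$ is obtained from $G$ by contracting a matching. We prove that there is, and that the least such function satisfies $f(k)=2^{\Theta(k)}$. The upper bound holds more generally for the contraction of disjoint connected subgraphs of bounded size. For the lower bound, we construct graphs with $\pi(G)\leq 146d$ and $\pi(G/M)\geq 4^d$.

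\section{Introduction}

A \emph{square} is a non-empty word whose two halves are equal. In a vertex-coloured graph, the \emph{word} of a path is the sequence of colours along it. A colouring is \emph{nonrepetitive} if no path has a square as its word, and the \emph{nonrepetitive chromatic number}, $\pi(G)$, is the least number of colours in such a colouring of $G$. All graphs in this paper are finite and simple.

The subject begins with the theorem of Thue \cite{Thue} that $\pi(P)\leq 3$ for every path $P$. Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR} extended the notion to graphs and bounded $\pi$ by a quadratic function of the maximum degree. K\"undgen and Pelsmajer \cite{KP} showed that $\pi$ is bounded on graphs of bounded treewidth, and Dujmovi\'c, Esperet, Joret, Walczak and Wood \cite{DEJWW} did the same for planar graphs and for graphs excluding a fixed topological minor. See \cite{Survey} for a survey.

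Our concern is the behaviour of $\pi$ under edge contraction. Unrestricted contraction can increase $\pi$ without limit, since Pezarski and Zmarz \cite{PZ} proved that every graph has a nonrepetitively $3$-colourable subdivision. On the other hand, Ne\v{s}et\v{r}il, Ossona de Mendez and Wood showed that the increase is bounded when the contraction only undoes a short subdivision.

\begin{theorem}[Ne\v{s}et\v{r}il et al.\ \cite{NOW}]\label{thm:NOW}
There is a function $g$ such that $\pi(H)\leq g(\pi(G),r)$ whenever $G$ is a subdivision of $H$ with at most $r$ division vertices per edge.
\end{theorem}

Each edge contracted in Theorem \ref{thm:NOW} has an end of degree $2$. Dujmovi\'c, Joret, Kozik and Wood \cite{DJKW} asked about edges with arbitrary ends: is there a function $f$ such that $\pi(G/M)\leq f(\pi(G))$ for every graph $G$ and every matching $M$ of $G$? Here $G/M$ is the result of contracting every edge of $M$. We answer this question and determine the growth of the best possible function.

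\begin{theorem}\label{thm:main}
For $k\geq1$, let $f(k)$ be the supremum of $\pi(G/M)$ over all graphs $G$ with $\pi(G)\leq k$ and all matchings $M$ of $G$. Then
\begin{align*}
4^{\lfloor k/146\rfloor}\leq f(k)\leq k^{15}\,2^{8k+34}.
\end{align*}
In particular, $f(k)=2^{\Theta(k)}$.
\end{theorem}

The two inequalities follow from Theorems \ref{thm:upper} and \ref{thm:lower} below. We have not tried to optimise the constants.

\subsection{Contractions of Small Subgraphs}

Partition $V(G)$ into sets, called \emph{bags}, each of which has at most $s$ vertices and induces a connected subgraph. The graph whose vertices are the bags, with two bags adjacent if some edge of $G$ joins them, is an \emph{$s$-contraction} of $G$. The $2$-contractions of $G$ are exactly the graphs $G/M$.

\begin{theorem}\label{thm:upper}
Let $s\geq 2$. If $\pi(G)\leq k$ then every $s$-contraction, $H$, of $G$ satisfies
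\begin{align*}
\pi(H)\leq 2^{19}(sk)^{3s+9}s^{4sk}.
\end{align*}
\end{theorem}

The proof colours $H$ so that the colours of two adjacent bags specify an edge of $G$ between them. Vertex colourings that determine a given edge labelling go back to Alon and Marshall \cite{AM} and Ne\v{s}et\v{r}il and Raspaud \cite{NR}, and they underlie the proof of Theorem \ref{thm:NOW}. Gu\'spiel and Gutowski \cite{GG} showed that the exponent in the number of colours is governed by the edge density. We prove the version that we need directly.

Hickingbotham and Wood \cite{HW} asked the more general question of whether $\pi$ remains bounded under shallow minors, where the bags have bounded radius but may be arbitrarily large. Theorem \ref{thm:upper} settles the case of bags of bounded size. We do not settle the general case.

\subsection{Contractions of Matchings}

Contracting a matching at most doubles the edge density and the maximum degree, so one might expect it to have a mild effect on $\pi$. The next theorem shows that the exponential in Theorem \ref{thm:upper} is unavoidable.

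\begin{theorem}\label{thm:lower}
For every $d\geq1$ there is a graph, $G$, with a matching, $M$, such that $\pi(G)\leq 146d$ and $\pi(G/M)\geq 4^d$.
\end{theorem}

Thus, for each fixed $s\geq2$, the worst case in Theorem \ref{thm:upper} is $2^{\Theta(k)}$. Theorem \ref{thm:lower} also shows that any bound for shallow minors must be at least exponential, even for radius $1$.

The idea is as follows. An edge between two edges of $M$ can be attached in four ways, so in $G$ it displays two bits of information at the cost of only a factor $2$ in the number of colours. Contraction erases these bits. We build a graph in $d$ rounds so that the bits from every round are needed to avoid squares. An entropy argument then shows that the colour of a typical vertex of $G/M$ has to store two bits for each round.

\section{Basic Observations}

Let $[n]:=\{1,\dots,n\}$. Logarithms written $\log$ are binary. A \emph{lazy walk} is a sequence of vertices $v_1,\dots,v_n$ in which consecutive vertices are equal or adjacent. Its \emph{step $i$} goes from $v_i$ to $v_{i+1}$, and is \emph{stationary} if $v_i=v_{i+1}$.

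The first observation is standard.

\begin{lemma}\label{lem:edges}
An $n$-vertex graph $G$ with $\pi(G)\leq k$ has at most $(k-1)n$ edges.
\end{lemma}
\begin{proof}
A nonrepetitive colouring is proper and has no $2$-coloured path on four vertices. Hence every two colour classes induce a forest. Sum over all pairs of colours.
\end{proof}

The second limits the number of paths that can share a word. A similar count is used in \cite{NOW} for subdivisions of complete graphs. We apply it in both the upper and the lower bound.

\begin{lemma}\label{lem:sameword}
Let $A$ and $B$ be disjoint sets of vertices in a nonrepetitively coloured graph. Let $\mathcal P$ be a set of paths from $A$ to $B$ whose interiors are disjoint from each other and from $A\cup B$. If no two of these paths have the same pair of ends, and all have the same word when read from $A$ to $B$, then $|\mathcal P|\leq 2(|A|+|B|)$.
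\end{lemma}
\begin{proof}
Regard $\mathcal P$ as the edge set of a simple bipartite graph on $A\cup B$. Erd\H{o}s and Gallai \cite{EG} proved that every $n$-vertex graph with more than $3n/2$ edges contains a path with four edges. So if the lemma fails then four members of $\mathcal P$ concatenate to a path, which by symmetry starts in $A$. Write the common word as $aWb$, where $a$ and $b$ are colours, and let $W'$ be the reverse of $W$. The concatenation has the word $aWbW'aWbW'a$. Deleting its last vertex leaves a square.
\end{proof}

\section{Contractions of small subgraphs}

Throughout this section, $G$ has a fixed nonrepetitive $k$-colouring, $s\geq2$, and $H$ is an $s$-contraction of $G$. Let
\begin{align*}
D:=2sk\qquad\text{and}\qquad n:=435s^4k^{s+4}.
\end{align*}
By Lemma \ref{lem:edges}, every set $U$ of bags spans at most $sk|U|$ edges of $H$. We may therefore order the bags so that each has at most $D$ neighbours before it. Call these its \emph{back-neighbours}.

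\begin{lemma}\label{lem:psi}
There is a proper colouring $\psi:V(H)\to[n]$ in which the back-neighbours of each bag receive distinct colours.
\end{lemma}
\begin{proof}
Let $J$ be the graph on $V(H)$ in which distinct bags $Y$ and $Y'$ are adjacent if both are back-neighbours of some bag. Choose one such bag, $X$, as the \emph{witness} of the edge $YY'$, and fix an order of $Y$ and $Y'$.

Let $U$ be a set of bags spanning $m$ edges of $J$. Each bag witnesses at most $D^2$ edges, so we can select at least $m/D^2$ of these edges with distinct witnesses. Put each bag of $H$ into one of three classes, independently and uniformly at random. Keep a selected edge $YY'$ if $Y$, its witness, and $Y'$ are in the first, second and third classes respectively. Fix an outcome in which at least $m/(27D^2)$ edges are kept.

For each kept edge $YY'$, take a path in $G$ from $Y$ to $Y'$ whose interior is non-empty and lies in the witness. These paths have between $3$ and $s+2$ vertices, so at most $sk^{s+2}$ words occur on them. Let $A$ and $B$ be the unions of the bags of $U$ in the first and third classes respectively. Applying Lemma \ref{lem:sameword} to each word gives
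\begin{align*}
m\leq 27D^2\cdot sk^{s+2}\cdot 2s|U|=216s^4k^{s+4}|U|.
\end{align*}
Thus every set $U$ spans at most $217s^4k^{s+4}|U|$ edges of $H\cup J$. Every non-empty subgraph of $H\cup J$ therefore has a vertex of degree less than $n$, and so $H\cup J$ has a proper $n$-colouring.
\end{proof}

\begin{lemma}\label{lem:family}
There is a set $\mathcal F$ of at most $Dns^{2D}$ functions from $[n]$ to $\mathbb Z_s^2$ such that every assignment of values to at most $D$ elements of $[n]$ extends to a member of $\mathcal F$.
\end{lemma}
\begin{proof}
Since $n\geq D$, it suffices to consider assignments to exactly $D$ elements. There are at most $(ns^2)^D$ of these. Choose $Dns^{2D}$ functions independently and uniformly at random. A given assignment is extended by none of them with probability at most $e^{-Dn}$. The lemma follows from the union bound, because $ns^2\leq n^2<e^n$.
\end{proof}

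We now prove the upper bound.

\begin{upperthm}
Let $s\geq 2$. If $\pi(G)\leq k$ then every $s$-contraction, $H$, of $G$ satisfies
\begin{align*}
\pi(H)\leq 2^{19}(sk)^{3s+9}s^{4sk}.
\end{align*}
\end{upperthm}
\begin{proof}
For each bag $X$, number its vertices $1,\dots,|X|$ and fix a spanning tree of $G[X]$. The \emph{type}, $\tau(X)$, is this numbered tree together with the colours of its vertices. By Cayley's formula there are at most $(sk)^s$ types.

Take $\psi$ and $\mathcal F$ from Lemmas \ref{lem:psi} and \ref{lem:family}. For each edge $XY$ of $H$, choose an edge of $G$ between $X$ and $Y$ to \emph{represent} it. If $\psi(X)<\psi(Y)$ and the representative joins vertex $i$ of $X$ to vertex $j$ of $Y$, then let $\lambda(XY):=(i,j)\in\mathbb Z_s^2$. Going through the bags in order, choose $g_X\in\mathcal F$ such that
\begin{align}\label{eq:decode}
g_X(\psi(Y))+g_Y(\psi(X))=\lambda(XY)
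\end{align}
for every back-neighbour $Y$ of $X$. This is possible because \eqref{eq:decode} prescribes $g_X$ at no more than $D$ points, and these points are distinct.

Colour each bag $X$ by $(\tau(X),\psi(X),g_X)$. The number of colours is at most
\begin{align*}
(sk)^s\cdot n\cdot Dns^{2D}=2\cdot435^2\,s^{s+9}k^{3s+9}s^{4sk}\leq 2^{19}(sk)^{3s+9}s^{4sk}.
\end{align*}
By \eqref{eq:decode}, the colours of two adjacent bags determine the number of the vertex at which the representative edge meets each of them.

Suppose that the word of a path $X_1,\dots,X_{2t}$ in $H$ is a square. For $i<2t$, let the representative of $X_iX_{i+1}$ join vertex $q_i$ of $X_i$ to vertex $p_{i+1}$ of $X_{i+1}$. Then $q_i=q_{i+t}$ and $p_{i+1}=p_{i+t+1}$ for $i<t$. Define $p_1:=p_{t+1}$ and $q_{2t}:=q_t$, so that $(p_i,q_i)=(p_{i+t},q_{i+t})$ for all $i\in[t]$.

Let $P_i$ be the path from vertex $p_i$ to vertex $q_i$ in the spanning tree of $X_i$. For $i\in[t]$, the paths $P_i$ and $P_{i+t}$ have the same word since $\tau(X_i)=\tau(X_{i+t})$. The bags are disjoint, so $P_1P_2\cdots P_{2t}$ is a path in $G$. Its word is a square, which is a contradiction.
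\end{proof}

\section{Contractions of matchings}

This section proves Theorem \ref{thm:lower}. Fix an integer $L\geq2$, which will eventually be large compared with $d$, and let $N:=4^{L-1}$. We first construct a graph $F_d$ with labelled edges, and then a graph $Q_d$ whose vertices keep track of positions in $F_d$. The required graph is a combination of the two.

\subsection{Labelled graphs}

Let $w_1,\dots,w_N$ be the words of length $L-1$ over the alphabet $\{0,1\}^2$. We define $F_d$ recursively. Each vertex is either \emph{ordinary} or a \emph{hub}, and has an \emph{address}, which is a sequence of integers. Each edge between ordinary vertices has a direction and a label in $\{0,1\}^2$, and is called an \emph{arc}. Walks may traverse arcs in either direction.

The graph $F_0$ is a single ordinary vertex with the empty address. For $d\geq1$, start with hubs $a_1,\dots,a_N$, all with address $(0)$, and hubs $b_1,\dots,b_N$, all with address $(L+1)$. Call these the \emph{outer hubs}. For each $(i,j)\in[N]^2$, add the following rooted tree of disjoint copies of $F_{d-1}$, called \emph{link $(i,j)$}. Its copies are arranged in \emph{layers} $1,\dots,L$.
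\begin{itemize}
\item Layer $1$ consists of one copy. Join $a_i$ to all its ordinary vertices.
\item For each ordinary vertex $v$ in layer $\ell<L$, put a new copy, $C(v)$, in layer $\ell+1$. Add an arc from $v$ to every ordinary vertex of $C(v)$, labelled by the $\ell$-th letter of $w_j$.
\item Join $b_j$ to all the ordinary vertices in layer $L$ of the link.
\end{itemize}
The address of a vertex in layer $\ell$ is $\ell$ followed by its address within its copy.

The following properties are immediate by induction.
\begin{enumerate}[(F1)]
\item A vertex is ordinary if and only if its address is in $[L]^d$. No two hubs are adjacent.
\item The address of the tail of an arc is lexicographically smaller than that of its head.
\item The address of a hub has some length $e\in[d]$ and ends in $0$ or $L+1$. Its first $e-1$ entries agree with those of the address of every neighbour of the hub.
\end{enumerate}
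The \emph{kind} of a hub is the length of its address together with the last entry. There are $2d$ kinds.

Two lazy walks $u_1,\dots,u_t$ and $v_1,\dots,v_t$ in $F_d$ are \emph{parallel} if $u_i$ and $v_i$ have the same address for all $i$, and arcs traversed in the same step have the same label. Note that, by (F1) and (F2), the first condition implies that the two walks traverse arcs in the same steps.

The last case of the next proof restricts the walks to their first layer, as in the treewidth bound of K\"undgen and Pelsmajer \cite{KP}.

\begin{lemma}\label{lem:parallel}
Let $u_1,\dots,u_t$ and $v_1,\dots,v_t$ be parallel lazy walks in $F_d$ whose vertices together induce a connected subgraph. Then $u_i=v_i$ for some $i\in[t]$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\geq1$ and let $S$ be the set of vertices on the two walks. Let $A:=\{a_1,\dots,a_N\}$ and $B:=\{b_1,\dots,b_N\}$. Since addresses agree, the two walks visit $A$ at the same times, and likewise for $B$ and for each layer.

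Suppose that $S$ meets both $A$ and $B$. Then there are two consecutive visits to outer hubs, one to $A$ and the other to $B$. Between these times, the first walk crosses a link $(i,j)$ and the second crosses a link $(i',j')$. For each $\ell\in[L-1]$ there is a step in this interval in which both walks traverse an arc between layers $\ell$ and $\ell+1$. Hence $w_j=w_{j'}$ and $j=j'$, so the walks are at $b_j$ simultaneously.

Suppose that $S$ meets $A$ but not $B$. Each component of $F_d-B$ contains at most one vertex of $A$, so $|S\cap A|=1$. Both walks visit this vertex at the same time. The same argument applies with $A$ and $B$ exchanged.

Finally, suppose that $S$ contains no outer hub. Then $S$ lies in one link, and the copies of $F_{d-1}$ that it meets form a subtree of that link. So $S$ meets exactly one copy, $C$, in the first layer that it meets. The two walks visit $C$ at the same times. If either walk leaves $C$ from a vertex $x$, then it enters $C(x)$, and it can return to $C$ only at $x$. Therefore deleting the vertices outside $C$ leaves two parallel lazy walks in $C$. For the same reason, a path in $F_d[S]$ with both ends in $C$ lies in $C$, so $S\cap V(C)$ induces a connected subgraph. The result follows by induction.
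\end{proof}

\subsection{State graphs}

Lemma \ref{lem:parallel} applies only to walks with equal addresses, and there are too many addresses to record in the colours. Instead we use an iterated lamplighter graph, in which $O(d)$ colours force the two halves of a square to have equal addresses.

A \emph{node} is a sequence over $[L]$ of length less than $d$. Its \emph{depth} is its length plus one. A \emph{state} is a function $z$ from the set of nodes to $[L]$. The \emph{address} of $z$ is the sequence $\alpha(z)=(\ell_1,\dots,\ell_d)$ defined by
\begin{align*}
\ell_e:=z(\ell_1,\dots,\ell_{e-1})\qquad\text{for }e=1,\dots,d.
\end{align*}
The nodes that are prefixes of $\alpha(z)$ are \emph{active} in $z$. There is one active node of each depth, and it is determined by the values of $z$ at smaller depths. Let $Q_d$ be the graph on the states in which two states are adjacent if one is obtained from the other by changing the value at one active node by $\pm1$.

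The graph $Q_0$ has one vertex. For $d\geq1$, we may write a state as $z=(\ell;z_1,\dots,z_L)$, where $\ell$ is its value at the empty node and $z_m\in V(Q_{d-1})$ records its values at the nodes beginning with $m$. Then $\alpha(z)$ is $\ell$ followed by $\alpha(z_\ell)$. The neighbours of $z$ are obtained either by changing $\ell$ by $\pm1$, or by replacing $z_\ell$ with one of its neighbours in $Q_{d-1}$.

We use the following result on words.

\begin{theorem}[Pansiot \cite{Pansiot}]\label{thm:pansiot}
There is an infinite word $\theta_1\theta_2\cdots$ over $\mathbb Z_4$ in which, for every $p\geq1$, every factor with period $p$ has length at most $7p/5$.
\end{theorem}

Consequently, for every integer $p\neq0$,
\begin{align}\label{eq:pansiot}
\text{$\theta_\ell=\theta_{\ell+p}$ holds for at most $2|p|/5$ consecutive values of $\ell$.}
\end{align}
The colouring in the next lemma is walk-nonrepetitive in the sense of Bar\'at and Wood \cite{BW}. Its second coordinate uses a sum of squares, as in Behrend's construction of progression-free sets \cite{Behrend}.

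\begin{lemma}\label{lem:states}
For $d\geq1$ there is a colouring $\sigma$ of $Q_d$ with at most $72d$ colours such that the following holds. If $z_1,\dots,z_{2t}$ is a lazy walk with $\sigma(z_i)=\sigma(z_{i+t})$ for all $i\in[t]$, then $z_i=z_{i+t}$ for all $i\in[t]$.
\end{lemma}
\begin{proof}
Let $m$ be least with $3^m\geq2d+1$, so that $3^m\leq6d$. Choose non-zero vectors $g_1,\dots,g_d\in\mathbb Z_3^m$ such that the $2d$ vectors $\pm g_e$ are distinct. For a state $z$, let $S_e(z)\in\mathbb Z_3$ be the sum of $z(x)$ over all nodes $x$ of depth $e$. For $\ell\in[L]$, let $T(\ell):=\theta_1+\dots+\theta_{\ell-1}\in\mathbb Z_4$. Define $\sigma:=(\sigma_1,\sigma_2,\sigma_3)$ by
\begin{align*}
\sigma_1(z):=\sum_{e=1}^dS_e(z)g_e,\qquad
\sigma_2(z):=\sum_{e=1}^dS_e(z)^2,\qquad
\sigma_3(z):=\sum_{\text{nodes }x}T(z(x)).
\end{align*}
This uses at most $6d\cdot3\cdot4=72d$ colours.

Consider a step from a state $z$ that changes the value at a node of depth $e$ by $\varepsilon=\pm1$, where the old and new values are $\ell$ and $\ell+1$ in some order. Say that this step has \emph{depth} $e$, \emph{sign} $\varepsilon$ and \emph{position} $\ell$. It changes $\sigma$ by
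\begin{align}\label{eq:change}
\bigl(\varepsilon g_e,\ 2\varepsilon S_e(z)+1,\ \varepsilon\theta_\ell\bigr).
\end{align}

Let $z_1,\dots,z_{2t}$ be as in the statement. For $i<t$, steps $i$ and $i+t$ change $\sigma$ by the same amount. By the first coordinate of \eqref{eq:change}, either both are stationary or they have the same depth and sign. Hence
\begin{align*}
\delta_e:=S_e(z_{i+t})-S_e(z_i)
\end{align*}
does not depend on $i\in[t]$.

We claim that $\delta_e=0$ for all $e$. If one of the steps $1,\dots,t-1$ has depth $e$, this follows from the second coordinate of \eqref{eq:change}. If none of the steps $1,\dots,t$ has depth $e$, it follows by taking $i=1$. This leaves at most one value of $e$, namely the depth of step $t$. Since $\sum_e\delta_eg_e=\sigma_1(z_{t+1})-\sigma_1(z_1)=0$, the claim holds for that value too.

We now show, by induction on $e$, that $z_i(x)=z_{i+t}(x)$ for all $i\in[t]$ and all nodes $x$ of depth $e$. By the statement for smaller depths, $z_i$ and $z_{i+t}$ have the same active node of depth $e$. So if step $i<t$ has depth $e$, then steps $i$ and $i+t$ change the same node with the same sign. Hence, for each node $x$ of depth $e$, the integer
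\begin{align*}
p_x:=z_{i+t}(x)-z_i(x)
\end{align*}
does not depend on $i\in[t]$. If step $i<t$ changes $x$ and has position $\ell$, then step $i+t$ has position $\ell+p_x$, and the third coordinate of \eqref{eq:change} gives $\theta_\ell=\theta_{\ell+p_x}$. The positions of such steps include $|z_t(x)-z_1(x)|$ consecutive integers. By \eqref{eq:pansiot},
\begin{align}\label{eq:px}
p_x=0\qquad\text{or}\qquad|z_t(x)-z_1(x)|\leq 2|p_x|/5.
\end{align}

If step $t$ does not change $x$, then $z_t(x)-z_1(x)=p_x$, and \eqref{eq:px} gives $p_x=0$. Suppose that step $t$ changes $x$. Then $p_y=0$ for every other node $y$ of depth $e$, so $\delta_e=0$ implies that $3$ divides $p_x$. If $p_x\neq0$ then $|p_x|\geq3$, and
\begin{align*}
|z_t(x)-z_1(x)|\geq|p_x|-1>2|p_x|/5,
\end{align*}
contrary to \eqref{eq:px}. Thus $p_x=0$ in both cases.
\end{proof}

\subsection{Colouring before contraction}

Define a graph $H_d$ as follows. Its vertices are the pairs $(v,z)\in V(F_d)\times V(Q_d)$ such that either $v$ is a hub, or $v$ is ordinary with address $\alpha(z)$. Call $(v,z)$ a hub or an ordinary vertex accordingly, and call $z$ its state. There are two sorts of edges.
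\begin{itemize}
\item Ordinary vertices $(u,z)$ and $(v,z')$ are adjacent if $uv\in E(F_d)$ and $zz'\in E(Q_d)$.
\item A hub $(h,z)$ and an ordinary vertex $(v,z)$ with the same state are adjacent if $hv\in E(F_d)$.
\end{itemize}

To obtain $G_d$, split each ordinary vertex $(v,z)$ of $H_d$ into two adjacent vertices $(v,z,0)$ and $(v,z,1)$. Let $M_d$ be the matching formed by these new edges. Replace an edge $(u,z)(v,z')$ of the first sort, where the arc goes from $u$ to $v$ and has label $(\beta,\beta')$, by the edge $(u,z,\beta)(v,z',\beta')$. Replace an edge $(h,z)(v,z)$ of the second sort by $(h,z)(v,z,0)$. Then $G_d/M_d$ is isomorphic to $H_d$.

\begin{lemma}\label{lem:before}
$\pi(G_d)\leq146d$ for all $d\geq1$ and $L\geq2$.
\end{lemma}
\begin{proof}
Take $\sigma$ from Lemma \ref{lem:states}. Colour each vertex $(v,z,\beta)$ by $(\sigma(z),\beta)$, and colour each hub $(h,z)$ by the kind of $h$. This uses at most $2\cdot72d+2d=146d$ colours.

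Suppose that the word of a path $p_1,\dots,p_{2t}$ is a square. Let $v_i$ and $z_i$ be the first two coordinates of $p_i$. Then $v_1,\dots,v_{2t}$ is a lazy walk in $F_d$, and $z_1,\dots,z_{2t}$ is a lazy walk in $Q_d$.

Let $i\in[t]$. If $p_i$ is not a hub then neither is $p_{i+t}$, and $\sigma(z_i)=\sigma(z_{i+t})$. If $p_i$ is a hub then so is $p_{i+t}$. In this case $t\geq2$, since hubs are not adjacent, so there is an index $i'\in[t]$ with $|i-i'|=1$. The vertices $p_{i'}$ and $p_{i'+t}$ are not hubs, and they have states $z_i$ and $z_{i+t}$ respectively. So again $\sigma(z_i)=\sigma(z_{i+t})$. By Lemma \ref{lem:states},
\begin{align*}
z_i=z_{i+t}\qquad\text{for all }i\in[t].
\end{align*}

It follows that $v_i$ and $v_{i+t}$ have the same address. For ordinary vertices this address is $\alpha(z_i)$. For hubs, (F3) shows that it is determined by the kind and by the common address of $v_{i'}$ and $v_{i'+t}$.

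Suppose that step $i<t$ of the walk in $F_d$ traverses an arc. By (F1) and (F2), step $i+t$ traverses an arc in the same direction. The labels of these two arcs are given by the third coordinates of $p_i,p_{i+1}$ and of $p_{i+t},p_{i+t+1}$. Third coordinates are recorded in the colours, so the labels are equal.

Thus $v_1,\dots,v_t$ and $v_{t+1},\dots,v_{2t}$ are parallel. Together they form a lazy walk, so Lemma \ref{lem:parallel} gives an index $i\in[t]$ with $v_i=v_{i+t}$. The vertices $p_i$ and $p_{i+t}$ also have the same state and colour, so $p_i=p_{i+t}$. This is impossible in a path.
\end{proof}

\subsection{Colouring after contraction}

It remains to bound $\pi(H_d)$ from below. Write $\Ent$ for Shannon entropy. We use the chain rule, the fact that further conditioning does not increase entropy, and the fact that a random variable with at most $r$ values has entropy at most $\log r$.

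We recursively define a probability distribution $\mu_d$ on the ordinary vertices of $H_d$. The graph $H_0$ has only one vertex. For $d\geq1$, make the following independent choices:
\begin{itemize}
\item $I$ and $J$, each uniform in $[N]$;
\item $(V_1,Z_1),\dots,(V_L,Z_L)$, each with distribution $\mu_{d-1}$;
\item $R$, uniform in $[L]$.
\end{itemize}
Let $U_1$ be the vertex corresponding to $V_1$ in the copy of $F_{d-1}$ in layer $1$ of link $(I,J)$. For $\ell=2,\dots,L$, let $U_\ell$ be the vertex corresponding to $V_\ell$ in $C(U_{\ell-1})$. Put
\begin{align*}
\bZ:=(Z_1,\dots,Z_L)\qquad\text{and}\qquad P_\ell:=\bigl(U_\ell,(\ell;\bZ)\bigr).
\end{align*}
Both $U_\ell$ and $(\ell;\bZ)$ have as their address $\ell$ followed by $\alpha(Z_\ell)$, so $P_\ell$ is a vertex of $H_d$. Moreover,
\begin{align}\label{eq:path}
\bigl(a_I,(1;\bZ)\bigr),\ P_1,\ \dots,\ P_L,\ \bigl(b_J,(L;\bZ)\bigr)
\end{align}
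is a path in $H_d$. Let $\mu_d$ be the distribution of $P_R$. Note that $\mu_d$ does not depend on any colouring.

\begin{lemma}\label{lem:entropy}
Let $K\geq1$ and $\gamma:=\frac1L\log\frac{N}{4K}$. Let $d\geq0$, and let $c$ be a nonrepetitive colouring of $H_d$ with at most $K$ colours. If $(V,Z)$ has distribution $\mu_d$, then
\begin{align*}
\Ent\bigl(c(V,Z)\mid Z\bigr)\geq d\gamma.
\end{align*}
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\geq1$, take $(V,Z)=P_R$ as above, and let $W:=(c(P_1),\dots,c(P_L))$.

First we bound the entropy of $W$ within a link. Fix $\ell\in[L]$, and condition on the values of $I$, $J$, $V_1,\dots,V_{\ell-1}$, and $Z_m$ for all $m\neq\ell$. These variables are jointly independent of $(V_\ell,Z_\ell)$, and they determine the copy $C$ of $F_{d-1}$ that contains $U_\ell$. Writing $v^C$ for the vertex of $C$ corresponding to $v$, the map
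\begin{align*}
(v,y)\longmapsto\bigl(v^C,(\ell;Z_1,\dots,Z_{\ell-1},y,Z_{\ell+1},\dots,Z_L)\bigr)
\end{align*}
embeds $H_{d-1}$ as a subgraph of $H_d$ and sends $(V_\ell,Z_\ell)$ to $P_\ell$. The restriction of $c$ to this subgraph is nonrepetitive. Applying the induction hypothesis to it, and averaging over the conditioned values, gives
\begin{align*}
\Ent\bigl(c(P_\ell)\mid \bZ,I,J,V_1,\dots,V_{\ell-1}\bigr)\geq(d-1)\gamma.
\end{align*}
The variables in this conditioning determine $c(P_1),\dots,c(P_{\ell-1})$. By the chain rule,
\begin{align}\label{eq:within}
\Ent(W\mid\bZ,I,J)\geq L(d-1)\gamma.
\end{align}

Next we show that $W$ reveals much about the link. Fix values of $\bZ$ and $W$. For each pair $(i,j)$ that occurs together with these values with positive probability, choose one corresponding path \eqref{eq:path}. The chosen paths have distinct pairs of ends. Their interiors have the word $W$, and are disjoint because they come from different links. For each colour $x$, let $n_x$ be the number of hubs $(a_i,(1;\bZ))$ coloured $x$, and let $n'_x$ be the number of hubs $(b_j,(L;\bZ))$ coloured $x$. By Lemma \ref{lem:sameword}, at most $2(n_x+n'_y)$ of the chosen paths have the word $xWy$. Summing over $x$ and $y$, there are at most $4KN$ chosen paths. Therefore
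\begin{align}\label{eq:link}
\Ent(I,J\mid W,\bZ)\leq\log(4KN).
\end{align}

Since $\Ent(I,J\mid\bZ)=2\log N$, inequalities \eqref{eq:within} and \eqref{eq:link} give
\begin{align*}
\Ent(W\mid\bZ)&=\Ent(W\mid\bZ,I,J)+\Ent(I,J\mid\bZ)-\Ent(I,J\mid W,\bZ)\\
&\geq L(d-1)\gamma+\log\frac{N}{4K}=Ld\gamma.
\end{align*}
Finally, $Z=(R;\bZ)$, where $R$ is uniform and independent of all the other choices. Hence
\[
\Ent\bigl(c(V,Z)\mid Z\bigr)=\frac1L\sum_{\ell=1}^L\Ent\bigl(c(P_\ell)\mid\bZ\bigr)\geq\frac1L\,\Ent(W\mid\bZ)\geq d\gamma.\qedhere
\]
\end{proof}

We can now prove the lower bound.

\begin{lowerthm}
For every $d\geq1$ there is a graph, $G$, with a matching, $M$, such that $\pi(G)\leq 146d$ and $\pi(G/M)\geq 4^d$.
\end{lowerthm}
\begin{proof}
Choose $L\geq2$ so large that
\begin{align}\label{eq:L}
2d-\frac{d(2d+4)}{L}>\log(4^d-1).
\end{align}
Let $G:=G_d$ and $M:=M_d$. Then $\pi(G)\leq146d$ by Lemma \ref{lem:before}. Suppose that $G/M\cong H_d$ has a nonrepetitive colouring $c$ with at most $4^d-1$ colours. Apply Lemma \ref{lem:entropy} with $K:=4^d$. Since $N=4^{L-1}$, we have $\gamma=2-(2d+4)/L$, and so
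\begin{align*}
\log(4^d-1)\geq\Ent\bigl(c(V,Z)\mid Z\bigr)\geq 2d-\frac{d(2d+4)}{L}.
\end{align*}
This contradicts \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Theorem \ref{thm:upper} with $s=2$. The lower bound is trivial for $k<146$, and otherwise follows from Theorem \ref{thm:lower} with $d=\lfloor k/146\rfloor$.
\end{proof}

\end{document}
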